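\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{D}[thm]{Definition}

\title{On resonances in quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The standard theorems on equilibration of isolated quantum systems assume that the energy levels and their differences are non-degenerate. We prove this non-resonance condition for explicit interacting spin chains with fixed rational couplings. For the open XXZ chain with suitable boundary fields, whose anisotropy is any non-zero rational number other than the reciprocal of an integer, it holds on the whole Hilbert space for infinitely many lengths, and it survives the addition of suitable transverse fields. For the isotropic Heisenberg chain with an admissible boundary field we obtain a stronger conclusion at low density, for every large length $N$: any $N^c$ levels with between $1$ and $N^c$ magnons are linearly independent over the rationals. The proof rests on the smallness of the heights of the Bethe roots.
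\end{abstract}

\maketitle

\section{Introduction}

A \emph{chain of length $N$} is a Hermitian operator on $\cH=(\C^2)^{\otimes N}$, and its \emph{levels} are its eigenvalues, listed with multiplicity. We write $\sigma_j^x,\sigma_j^y,\sigma_j^z$ for the Pauli matrices at the site $j$, we put $n_j=(1-\sigma_j^z)/2$, and we let $P_j$ exchange the sites $j$ and $j+1$. The space $\cH_M$ on which $\sum n_j=M$ is the sector with $M$ \emph{magnons}.

\begin{D}
A list of levels is \emph{non-resonant of order $k$} if the equality
\[E_{i_1}+\dots+E_{i_k}=E_{j_1}+\dots+E_{j_k}\]
holds only when $(i_1,\dots,i_k)$ is a permutation of $(j_1,\dots,j_k)$. It is \emph{non-resonant} if this is true for $k=2$.
\end{D}

Order one means that the spectrum is simple. Order two is a hypothesis of von Neumann's quantum ergodic theorem \cite{vN} and of the equilibration theorems of Reimann \cite{Rei} and of Linden, Popescu, Short and Winter \cite{LPSW}. It is believed to hold for interacting systems unless a symmetry prevents it. The difficulty is to verify it for a given model of arbitrarily large size.

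\begin{prob}\label{problem}
Find a nearest neighbour chain, with rational couplings which are independent of $N$ and the same on all bonds, which is non-resonant for arbitrarily large $N$.
\end{prob}

Much is known for generic couplings. Keating, Linden and Wells \cite{KLW} studied simplicity of the spectrum, Huang \cite{Hua} proved non-resonance for almost all site-dependent couplings, and Lee, Pilatowsky-Cameo and Choi \cite{LPC} treated all orders. These arguments show that a certain polynomial in the couplings is not identically zero. The polynomial changes with $N$, so nothing follows for a prescribed rational point.

For concrete models, Shiraishi and Tasaki \cite{ST} and Tasaki \cite{Tas} used the arithmetic of cyclotomic fields to prove that some free fermion chains have simple spectrum. Tasaki points out that this strategy is confined to free fermions, and Shiraishi and Tasaki ask for non-integrable models in which their two hypotheses, the first of which is simplicity, can be verified. Free fermions cannot solve Problem \ref{problem}, because their levels are the subset sums of the one-particle levels. For the periodic Heisenberg chain, Mukhin, Tarasov and Varchenko \cite{MTV} proved that all the commuting Hamiltonians together separate the $\mathfrak{sl}_2$-multiplets. This does not exclude coincidences between energies.

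Our first theorem solves Problem \ref{problem}.

\begin{thm}\label{special}
Let $p=2N+1$ be a prime.
\begin{enumerate}
\item Let $\Delta\neq0$ be rational, let $\ell$ be a prime dividing its numerator, and assume that $\ell$ is a primitive root modulo $p$. Then the chain
\[
\sum_{j=1}^{N-1}\bigl(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y+\Delta\sigma_j^z\sigma_{j+1}^z\bigr)+\Delta\sigma_1^z+(\Delta+1)\sigma_N^z+4\ell\Delta W
\]
is non-resonant on $\cH$, for every symmetric matrix $W$ whose entries are rational with denominators prime to $\ell$.
\item If $2$ is a primitive root modulo $p$ and $b$ is a quotient of two odd integers, then the Heisenberg chain
\begin{equation}\label{ham}
H_b=\sum_{j=1}^{N-1}(1-P_j)+b\,n_1
\end{equation}
has simple spectrum on $\cH$.
\end{enumerate}
\end{thm}

Heath-Brown \cite{HB} proved that every prime, with at most two exceptions, is a primitive root modulo infinitely many primes. Thus $\Delta=30$, $W=0$ is already a solution. According to the recent preprint \cite{OAI} there are no exceptions, so that each case of the theorem covers infinitely many $N$. One may also take for $W$ a non-zero multiple of $\sum\sigma_j^x$. The bulk Hamiltonian is then one of those which Shiraishi \cite{Shi} proved to have no non-trivial local conserved quantities. We do not consider the second hypothesis of \cite{ST}, which concerns eigenvectors.

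Theorem \ref{special} is proved by an $\ell$-adic perturbation of free fermions. It needs special lengths, it stops at order two, and it does not give order two in the isotropic case. Our main theorem removes these three restrictions at low density.

\begin{D}\label{adm}
A rational number $b\neq0,1$ is \emph{admissible} if $2/b$ is not a positive integer and some prime $\ell\ge5$ divides the numerator or the denominator of $1-b$.
\end{D}

For example $6$, $-4$ and $3/5$ are admissible.

\begin{thm}\label{main}
Let $b$ be admissible. There are $c>0$ and $N_0$ such that the following holds for all $N\ge N_0$. If $E_1,\dots,E_k$ are $k\le N^c$ different entries in the list of levels of $H_b$ on $\bigoplus_{1\le M\le N^c}\cH_M$, then
\[1,E_1,\dots,E_k\]
are linearly independent over $\Q$.
\end{thm}

Some bound on $k$ is necessary, since the $N$ levels on $\cH_1$ have a rational sum. We do not compute $c$, and the method does not reach a positive density of magnons.

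The proof of Theorem \ref{main} occupies Sections \ref{prelim}--\ref{sectorsion}. Up to an integer and a sign, each level is a sum of Bethe roots. The Bethe equations express a large power of each root as a rational function of low degree in all the roots, so the roots have very small height. We set this against Lehmer-type lower bounds, as in the work of Bombieri, Masser and Zannier \cite{BMZ} on unlikely intersections; for the use of such bounds over the field of torsion points see for instance \cite{CVV}. A short linear relation between numbers of very small height forces some ratio to be a root of unity. The main work is to exclude this. The boundary field shows that different roots satisfy no short multiplicative relation, and the interaction shows that different states have no root in common. Theorem \ref{special} is proved in Section \ref{secspecial}, which is independent of the other sections.

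\section{Applications to equilibration}

\begin{cor}\label{allorders}
In the notation of Theorem \ref{main}, for $N\ge N_0$ the levels of $H_b$ on $\bigoplus_{0\le M\le N^c}\cH_M$ are non-resonant of every order $k\le N^c/2$.
\end{cor}

\begin{proof}
The only level on $\cH_0$ is zero. By Theorem \ref{main} every other level occurs equally often on the two sides of a relation of order $k$. Counting the terms, so does the level zero.
\end{proof}

The equilibration bound of \cite{Rei, Sho} now holds for these chains with no spectral assumption.

\begin{cor}
Let $H$ be a chain as in Theorem \ref{special}(1), or the restriction of $H_b$ in Corollary \ref{allorders} with $N$ large. Let $\psi$ be a unit vector with coordinates $c_i$ in an orthonormal eigenbasis, and let $A$ be Hermitian. Then the variance in time of $\langle e^{-itH}\psi,Ae^{-itH}\psi\rangle$ is at most $\|A\|^2\sum|c_i|^4$.
\end{cor}

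\begin{proof}
By non-resonance the variance equals $\sum_{i\ne j}|c_i|^2|c_j|^2|A_{ij}|^2$. Now use $2|c_i|^2|c_j|^2\le|c_i|^4+|c_j|^4$.
\end{proof}

\section{Baxter polynomials: preliminary results}\label{prelim}

Until the end of Section \ref{sectorsion} we fix an admissible $b$ and put
\[\delta=1/b,\qquad \beta=1-b=r/s,\]
with $r,s$ coprime and $s>0$. We need a form of the Bethe ansatz which covers every eigenvector, and we derive it from the standard algebraic identities.

\subsection{The transfer matrix}
Add an auxiliary site $N+1$, and let $R_j(x)$ be the sum of $x$ and the transposition of the sites $j$ and $N+1$. Sklyanin's double row monodromy matrix is
\begin{align}
\cU(x)&=R_N(x)\cdots R_1(x)\,(\delta+x\sigma^z_{N+1})\,R_1(x)\cdots R_N(x)\label{U1}\\
&=(1+xP_N)\cdots(1+xP_1)\,(\delta+x\sigma^z_1)\,(1+xP_1)\cdots(1+xP_N).\label{U2}
\end{align}
Regard it as a $2\times2$ matrix of operators on $\cH$. Let $t(x)$ be its trace, and let $B(x)$ be its upper right entry, which creates a magnon. The coefficients of $t(x)$ are symmetric rational matrices preserving each $\cH_M$. Put $y=x(x+1)$ and
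\[a(x)=\frac{2(x+1)^{2N+1}(x+\delta)}{2x+1},\qquad \cL f(x)=a(x)f(x-1)+a(-1-x)f(x+1).\]
The operator $\cL$ preserves $\C[y]$, and $\cL y^k=(2\delta+2N-4k)y^{N+k}+\cdots$. Expanding \eqref{U1} at infinity and \eqref{U2} at zero gives
\begin{equation}\label{expand}
\begin{gathered}
t(x)|_{\cH_M}=(2\delta+2N-4M)x^{2N}+\cdots,\\
t(0)=a(0)=2\delta,\qquad \frac{t'(0)}{t(0)}=\frac{a'(0)}{a(0)}-2H_b .
\end{gathered}
\end{equation}

We use three known facts, for which see \cite{Skl}, \cite{CYSW} and \cite[Chapter 5]{WYCS}. In the notation of \cite{CYSW} one takes $p=\delta$, $\xi=0$ and the leading coefficient in $q$.

First, the $t(x)$ commute with each other, so do the $B(x)$, and $t(-1-x)=t(x)$.

Second, let $\Omega$ span $\cH_0$ and put $|x_1,\dots,x_M\rangle=\prod(x_j+1)B(x_j)\,\Omega$. Let $y_j=x_j(x_j+1)$ and $f=\prod(y-y_j)$, and denote the derivative in $y$ by a dot. Sklyanin's exchange relations give the off-shell formula
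\begin{equation}\label{offshell}
t(x)|x_1,\dots,x_M\rangle=\frac{\cL f(x)}{f(x)}|x_1,\dots,x_M\rangle-\sum_{j=1}^M\frac{\cL f(x_j)}{(y-y_j)\dot f(x_j)}|x,x_1,\dots,\widehat{x_j},\dots,x_M\rangle .
\end{equation}

Third, as $x\to0$,
\begin{equation}\label{inversion}
t(x)t(-x)=a(x)a(-x)+O(x^{2N+2}).
\end{equation}
This is the homogeneous limit of the operator identities $t(\theta_j)t(\theta_j-1)=a(\theta_j)a(-\theta_j)$ and $t(0)=a(0)$ for the chain with inhomogeneities $\theta_j$, in which $(x+1)^{2N}$ is replaced by $\prod((x+1)^2-\theta_j^2)$. Indeed they say that the even polynomial $(1-4x^2)(t(x)t(-x)-a(x)a(-x))$ is divisible by $x^2\prod(x^2-\theta_j^2)$.

\subsection{The off-shell vectors span}

\begin{lem}\label{span}
The vectors $|x_1,\dots,x_M\rangle$, for $x_j\in\C$, span $\cH_M$.
\end{lem}

\begin{proof}
Give a magnon at the site $N+1-k$ the weight $k$, denote it by $v_k$, and identify configurations with ordered exterior products of the $v_k$. Let $Sv_k=v_{k+1}$ for $k<N$ and $Sv_N=0$. By \eqref{U2}, the coefficient of $x^k$ in $\cU(x)$ raises the total weight by at most $k$. The terms raising it by exactly $k$ are obtained on replacing the middle factor by $\delta$, and $P_j$ by the operator moving a magnon from $j+1$ to $j$. The resulting product is $\delta$ times the exterior power of $g(x)=(1+xS)(1-xS)^{-1}$. So the corresponding part of $B(x)$ is
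\[\omega\longmapsto 2\delta x\,(1-xS)^{-1}v_1\wedge g(x)\omega .\]
By partial fractions in $S$, the part of $|x_1,\dots,x_M\rangle$ in which the weight equals the total degree in the $x_j$ is
\[\prod_j2\delta x_j\ \prod_{i<j}\frac{x_j+x_i}{x_j-x_i}\ \bigwedge_{j}(1-x_jS)^{-1}v_1 .\]
The coordinates of the last factor are the alternants $\det(x_j^{k_i-1})$, which are linearly independent. Let $\psi$ be a non-zero linear form on $\cH_M$, and let $k$ be the least weight on which it is non-zero. Then the part of degree $k$ of $\psi(|x_1,\dots,x_M\rangle)$ does not vanish.
\end{proof}

\subsection{States and Baxter polynomials}
The space $\cH_M$ is the direct sum of the joint eigenspaces of the $t(x)$. The next proof uses the linear system for scalar products of Belliard and Slavnov \cite{BS}.

\begin{propo}\label{baxter}
Every joint eigenspace in $\cH_M$ is a line. If $\tau(x)$ is its eigenvalue, there is a unique monic $Q\in\C[y]$ with $\cL Q=\tau Q$, and it has degree $M$ in $y$.
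\end{propo}

\begin{proof}
By \eqref{expand}, every non-zero solution of $\cL Q=\tau Q$ in $\C[y]$ has degree $M$. So the solutions form a space of dimension at most one. For $M=0$ we have $Q=1$ by \eqref{offshell}; assume $M\ge1$.

Let $\psi$ be an eigenvector and $F=\psi^{T}|x_1,\dots,x_M\rangle$. This symmetric polynomial is non-zero by Lemma \ref{span}. Take generic $x_0,\dots,x_M$, let $F_j$ be the value of $F$ with $x_j$ omitted, and let $\Pi=\prod_{j=0}^M(y-y_j)$. Formula \eqref{offshell} gives
\begin{equation}\label{system}
\sum_{j=0}^M(\cL f-\tau f)(x_j)\,\frac{F_j}{\dot\Pi(x_j)}=0
\end{equation}
for $f=\Pi/(y-y_0)$. By symmetry this holds for all $\Pi/(y-y_i)$, hence for all $f$ of degree at most $M$ in $y$. As the $x_j$ are generic, the rank of this system is the rank of $\cL-\tau$ on such $f$. It has a non-zero solution, so $Q$ exists and the rank is $M$.

Consequently $\tau$ determines $F_0/F_1$. If $\tilde F$ comes from another eigenvector with the same $\tau$, the symmetric function $\tilde F/F$ does not depend on its first variable, so it is constant. By Lemma \ref{span} the two vectors are proportional.
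\end{proof}

We call these lines \emph{states}. Different states have different polynomials $Q$, and $\Gal(\overline\Q/\Q)$ permutes these polynomials because $t(x)$ is rational. From now on $Q$ is regarded as a polynomial of degree $2M$ in $x$. It satisfies $Q(-1-x)=Q(x)$ and
\begin{equation}\label{TQ}
(x+\tfrac12)\tau(x)Q(x)=(x+1)^{2N+1}(x+\delta)Q(x-1)-x^{2N+1}(x+1-\delta)Q(x+1).
\end{equation}

\subsection{Zeros at distance one}

\begin{lem}\label{strings}
If two zeros of $Q$ differ by $1$, they are $-1$ and $0$. Every zero $x\ne0,-1$ satisfies
\begin{equation}\label{bethex}
\Bigl(\frac{x+1}{x}\Bigr)^{2N+1}\frac{x+\delta}{x+1-\delta}=\frac{Q(x+1)}{Q(x-1)},
\end{equation}
and no numerator or denominator in this formula vanishes.
\end{lem}

\begin{proof}
Consider a maximal progression of zeros with step $1$ and at least two terms. By \eqref{TQ} it starts at $-1$ or $-\delta$ and ends at $0$ or $\delta-1$. Since $2\delta$ is not a positive integer, it is $\{-1,0\}$. So $Q(x\pm1)\neq0$ at a zero $x\ne0,-1$. By \eqref{TQ}, if one of $x+\delta$ and $x+1-\delta$ vanished then both would, whereas $2\delta\neq1$.
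\end{proof}

\section{Main ingredients}\label{ingredients}

\subsection{Notation}\label{notation}
We shall prove Theorem \ref{main} by contradiction, along a sequence of lengths $N\to\infty$. To avoid passing repeatedly to subsequences we fix a non-principal ultrafilter on the set of indices. Every object not called \emph{fixed} depends on the index, and a relation between objects is said to hold if it holds on a set in the ultrafilter.

A number is \emph{short} if its modulus is at most $N^\varepsilon$ for every fixed $\varepsilon>0$. It is \emph{tiny} if its modulus is at most $N^{-\varepsilon}$ for some fixed $\varepsilon>0$. If every choice of a member from a finite family is tiny, then so is the largest one. Hence a sum of a short number of tiny terms is tiny.

Let $h$ be the absolute logarithmic Weil height. A non-zero algebraic number $\alpha$ is \emph{small} if $Nh(\alpha)$ is short. A tuple $(\alpha_1,\dots,\alpha_n)$ of small numbers is \emph{free} if there is no relation $\prod\alpha_i^{k_i}=1$ with short integers $k_i$ not all zero. Thus a single small number is free unless it is a root of unity of short order.

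By a \emph{place} of a number field $K$ we mean a complex embedding, with mass $1/[K:\Q]$, or a finite place $v$ above a prime $p$, with mass $[K_v:\Q_p]/[K:\Q]$ and $|p|_v=1/p$. We write $\int$ for the weighted sum over the places of a large enough $K$, and $\int_\infty$ for its part over the embeddings. Let $\iota$ be the indicator function of the embeddings. For $\alpha\ne0$ we have $\int\log|\alpha|=0$ and $\int\bigl|\log|\alpha|\bigr|=2h(\alpha)$. We put
\[\lambda(\alpha)=\max(0,-\log|\alpha|),\qquad\lambda(0)=\infty.\]

\begin{D}
A function $\mu\ge0$ on the places is \emph{negligible} if for every short $R\ge1$ there is a short $C\geq0$ with $\int(\mu-C\iota)^+\le1/R$. We write $\mu\lesssim\mu'$ if $\mu$ is at most $\mu'$ plus a negligible function, and $\mu\perp\mu'$ if $\min(\mu,\mu')$ is negligible.
\end{D}

The functions $\iota$ and $\bigl|\log|\alpha|\bigr|$, for $\alpha$ small, are negligible. A sum of a short number $k$ of negligible functions is negligible: apply the definition with $kR$ in place of $R$ to the term which needs the largest $C$. It follows that, for a sum with a short number of terms,
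\begin{equation}\label{split}
\text{if }\mu\lesssim\textstyle\sum\mu_i\text{ and }\mu\perp\mu_i\text{ for all }i,\text{ then $\mu$ is negligible.}
\end{equation}

The \emph{size} of a Laurent polynomial over $\Z$ is the maximum of the moduli of its exponents and the logarithm of the sum of the moduli of its coefficients. A number is \emph{moderate} if it is the value, at a fixed number of small arguments, of such a polynomial of short size. Then its $\log^+|\cdot|$ is negligible. We write $\gamma\in\langle\alpha,\alpha'\rangle$ if $\gamma=u\alpha+u'\alpha'$ with $u,u'$ moderate. By the triangle inequality,
\begin{equation}\label{ideal}
\gamma\in\langle\alpha,\alpha'\rangle\quad\Longrightarrow\quad\min(\lambda(\alpha),\lambda(\alpha'))\lesssim\lambda(\gamma).
\end{equation}
Finally, if $|sz-r|<1$ at a finite place dividing $s$, then $|z|=1/|s|$. So for small $z$ the functions $\lambda(z-\beta)$ and $\lambda(sz-r)$ differ by a negligible amount, and we interchange them freely.

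\subsection{A relative Lehmer estimate}
We need only the following weak form of the theorem in \cite{AZ}, which extends Dobrowolski's bound.

\begin{thm}[Amoroso--Zannier]\label{AZ}
If $\alpha\neq0$ is algebraic and not a root of unity, then $h(\alpha)\gg[\Q^{\rm ab}(\alpha):\Q^{\rm ab}]^{-2}$, with an absolute constant.
\end{thm}

\subsection{Equidistribution}
The next result is \cite[Corollaire 1.4]{FRL}; see also \cite{DNS}.

\begin{thm}[Favre--Rivera-Letelier]\label{FRL}
Let $\alpha\ne0$ have degree $d$, and let $f$ be a $C^1$ function on the Riemann sphere. Then, with an absolute constant,
\[\Bigl|\int_\infty f(\alpha)-\int_0^1f(e^{2\pi it})\,dt\Bigr|\ll\Lip(f)\Bigl(h(\alpha)+\frac{\log 2d}{d}\Bigr)^{1/2}.\]
\end{thm}

\begin{lem}\label{equi}
Let $\alpha$ be small.
\begin{enumerate}
\item If $\alpha$ is free, then $\int_\infty\alpha/|\alpha|$ is tiny.
\item If $\alpha\ne1$ and $x=1/(\alpha-1)$, then outside a set of embeddings of tiny mass
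\[\bigl|\log|\alpha|\bigr|\le N^{-1/3},\qquad|x|\le N^{1/10},\qquad \operatorname{Re}x=-\tfrac12+O(N^{-2/15}).\]
\end{enumerate}
\end{lem}

\begin{proof}
If $\alpha$ is not a root of unity, its degree satisfies $d\gg N^{1/4}$ by Theorem \ref{AZ}. If it has order $n$, then $d\gg\sqrt n$. So $1/d$ is tiny in case (1). Apply Theorem \ref{FRL} to $f(\alpha)=2\alpha/(1+|\alpha|^2)$, which differs from $\alpha/|\alpha|$ by at most $\bigl|\log|\alpha|\bigr|$.

The first bound in (2) is Markov's inequality. The second holds at every embedding if $\alpha$ is a root of unity of order at most $N^{1/10}$. Otherwise the error in Theorem \ref{FRL} is $O(\Lip(f)N^{-1/50})$, and we take for $f$ a bump function of width $N^{-1/100}$ around $1$. The third bound follows from $\operatorname{Re}x+\frac12=\frac12(1-|\alpha|^2)|x|^2$.
\end{proof}

\begin{lem}\label{indep}
Let $k$ be short and let $\alpha_1,\dots,\alpha_k$ be small. If $\alpha_i/\alpha_j$ is free for all $i\ne j$, then the $\alpha_i$ are linearly independent over $\Q$.
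\end{lem}

\begin{proof}
Divide a relation by a term with largest coefficient. After renaming, it reads $1+\sum_{i>1}c_i\alpha_i=0$, with $|c_i|\le1$ and each $\alpha_i$ free. Put $\rho=\sum\bigl|\log|\alpha_i|\bigr|$. At every embedding
\[\Bigl|1+\sum_{i>1}c_i\frac{\alpha_i}{|\alpha_i|}\Bigr|\le2k\rho ;\]
this is trivial if $\rho>1$, and it follows from the relation if $\rho\le1$. Integrating and using Lemma \ref{equi}(1), we find that $1$ is tiny, which is absurd.
\end{proof}

\subsection{A lower bound for two local heights}

\begin{lem}\label{heavy}
Let $z,w\neq1$ be small.
\begin{enumerate}
\item If $z$ is free, then $\lambda(z-\beta)$ is not negligible.
\item If $zw$ is free, then $\lambda(z+w-2)$ is not negligible.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1) put $\alpha=sz-r$. In case (2) put
\[\alpha=\frac{z+w-2}{(z-1)(w-1)}=\frac1{z-1}+\frac1{w-1},\qquad\text{so that}\quad\alpha+1=\frac{zw-1}{(z-1)(w-1)}.\]
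By \eqref{ideal} it suffices to show that $\lambda(\alpha)$ is not negligible, and we may assume $\alpha\neq0$.

Outside a set of embeddings of tiny mass we have $|\alpha|^2\ge1+\kappa-o(1)$, where
\[\kappa=2|rs|-2rs\operatorname{Re}\frac z{|z|}\quad\text{in case (1)},\qquad\kappa=\frac2{25}\Bigl(1-\operatorname{Re}\frac{zw}{|zw|}\Bigr)\quad\text{in case (2)}.\]
This follows from Lemma \ref{equi}(2), using $|r|\ne s$ in the first case and $\operatorname{Re}\alpha=-1+o(1)$ in the second. The function $\kappa$ is non-negative and bounded, and by Lemma \ref{equi}(1) its mean is bounded away from zero. Hence there is a fixed $\eta>0$ such that $\int_\infty\max(\log|\alpha|,-C)\ge\eta$ for every short $C\ge0$. The product formula gives $\int(\lambda(\alpha)-C\iota)^+\ge\eta$.
\end{proof}

\subsection{An estimate for greatest common divisors}
The relation $\lambda(\alpha)\perp\lambda(\alpha')$ says that $\alpha$ and $\alpha'$ are nearly coprime. We establish it in the cases we need by means of auxiliary polynomials with coefficients $0,\pm1$. For part (1) below this method is classical; compare Mignotte \cite{Mig}.

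\begin{lem}\label{gcd}
Let $z,w,w'$ be small and let $\gamma$ be a fixed rational number. Let $m\in\Z$ and $G\in\Z[X]$ be non-zero and of short size.
\begin{enumerate}
\item If $z$ is free, then $\lambda(z-1)$ is negligible.
\item If $z$ is free, then $\lambda(z-\gamma)\perp\lambda(m)$.
\item If $(z,w)$ is free, then $\lambda(z-\gamma)\perp\lambda(G(w))$.
\item If $(w,w')$ is free, then $\min(\lambda(z+w-2),\lambda(z^{-1}+w'-2))\perp\lambda(G(z))$.
\item If $(z,w,w')$ is free, then $\lambda(z+w-2)\perp\lambda(z^{-1}+w'-2)$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case we must show that
\[\mu=\min\bigl(\lambda(g(u)),\lambda(\xi_1-\varphi_1(u)),\dots,\lambda(\xi_n-\varphi_n(u))\bigr)\]
is negligible, for the following data, in which $\xi$ is free.
\[
\begin{array}{c|c|c|c|c|c}
&n&\xi&u&\varphi&g\\\hline
(1)&1&z&1&1&0\\
(2)&1&z&1&\gamma&m\\
(3)&2&(z,w)&w&(\gamma,X)&G\\
(4)&2&(w,w')&z&(2-X,\,2-X^{-1})&G\\
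(5)&3&(z,w,w')&z&(X,\,2-X,\,2-X^{-1})&0
\end{array}
\]
Let $q$ be the denominator of $\gamma$ in cases (2) and (3), and $q=1$ otherwise. Let $R$ be any short integer larger than $\log N$ and than the size of $g$, and put $T=R^2$, $D=R^{11}$.

\emph{The auxiliary polynomial.} Let $F\in\Z[X_1,\dots,X_n]$ have partial degrees less than $D$ and coefficients of modulus at most $1$. For a multi-index $k$ put
\[F_k(X)=\frac{q^D}{k!}\,(\partial^kF)(\varphi(X)).\]
This is a Laurent polynomial over $\Z$, with exponents in $[-D,2D]$ and coefficients at most $e^{O(D)}$. We look for $F\ne0$ such that $g^T$ divides $F_k$ in $\Z[X^{\pm1}]$ whenever $|k|<T$. There are $2^{D^n}$ polynomials with coefficients $0,1$. By the box principle it is enough to show that their tuples $(F_k)_{|k|<T}$ fall into $\exp(o(D^n))$ classes modulo $g^T$.

In case (1) each $F_k$ is an integer in $[0,D^T]$, and in case (2) it is an integer taken modulo $m^T$. So the logarithm of the number of classes is $O(T^2R)$. In case (5) we record all the coefficients, and the logarithm is $O(T^3D^2)$. In cases (3) and (4) write $G=m_0G_0$ with $m_0\in\Z$ and $G_0$ primitive. By Gauss's lemma, the class of $F_k$ is determined by its coefficients modulo $m_0^T$ together with the remainder of $X^DF_k$ on division by $G_0^T$ in $\Q[X]$. This remainder has at most $TR$ coefficients. After multiplication by the $(3D+1)$-th power of the leading coefficient of $G_0^T$ they are integers bounded by $e^{O(DTR)}$. There are at most $T^2$ indices $k$, so the logarithm is $O(DT^4R^2)=O(D^2/R)$. Thus $F$ exists in all cases. By the usual bound for the factors of a polynomial, we can write $F_k=g^TU_k$ for $|k|<T$, with $U_k$ of short size.

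\emph{The product formula.} Since $\xi$ is free, Lemma \ref{indep} applied to the monomials in $\xi$ shows that $F(\xi)\ne0$. Put $\rho=\bigl|\log|u|\bigr|+\sum\bigl|\log|\xi_i|\bigr|$; its integral is tiny. At every place
\[\log|F(\xi)|\le\iota\,n\log D+D\rho .\]
At a place where $\mu>0$ we have $-\log|q|\le\rho$, and Taylor's formula
\[q^DF(\xi)=\sum_kF_k(u)\prod_i(\xi_i-\varphi_i(u))^{k_i}\]
gives $\log|F(\xi)|\le-T\mu+C(\iota+\rho)$, for a short $C\ge D$ independent of the place. Using the second bound where $\mu>C\iota$ and the first elsewhere, we obtain
\[\log|F(\xi)|\le-T(\mu-C\iota)^++\iota\,n\log D+C\rho .\]
Integration gives $T\int(\mu-C\iota)^+\le33\log R+o(1)\le R$, as required.
\end{proof}

We can remove a freeness assumption from (3) and from (5).

\begin{cor}\label{point}
Let $z$ be free, let $w$ be small, and let $G\in\Z[X]$ be non-zero and of short size. Assume that no root $\gamma$ of $G$ satisfies $\gamma^l=\beta^k$ with integers $l\ge1$ and $k$. Then $\lambda(z-\beta)\perp\lambda(G(w))$.
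\end{cor}

\begin{proof}
If $(z,w)$ is free, this is Lemma \ref{gcd}(3). Otherwise $w^l=z^k$ with $l\ge1$ and $k$ short. Write $\beta^k=r'/s'$ in lowest terms. Then $s'w^l-r'$ is a moderate multiple of $sz-r$. The resultant $m$ of $G$ and $s'X^l-r'$ is non-zero, has short size, and belongs to $\langle sz-r,G(w)\rangle$. Apply \eqref{ideal} and Lemma \ref{gcd}(2).
\end{proof}

\begin{cor}\label{curve}
If $(w,w')$ is free and $z$ is small, then $\lambda(z+w-2)\perp\lambda(z^{-1}+w'-2)$.
\end{cor}

\begin{proof}
If $(z,w,w')$ is free, this is Lemma \ref{gcd}(5). Otherwise $A(z,w,w')=0$, where $A$ is the difference of two distinct monomials and has short degree $e$. The polynomial $G=X^eA(X,2-X,2-X^{-1})$ is non-zero, because $X$, $2-X$ and $2X-1$ are multiplicatively independent. It has short size, and $G(z)\in\langle z+w-2,z^{-1}+w'-2\rangle$. Apply \eqref{ideal} and Lemma \ref{gcd}(4).
\end{proof}

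\section{Bethe roots are small and distinct}\label{secsmall}

In this section and the next two, every state has a short number $M\geq1$ of magnons. Its \emph{Bethe roots} are the numbers $z=1+1/x$, where $x\ne0,-1$ is a zero of $Q$. They form a set $\cZ$ which is closed under inversion.

\begin{propo}\label{small}
The Bethe roots are small. The zeros of $Q$ are simple and different from $0$, $-1$ and $-1/2$. In particular $\cZ$ has $2M$ elements, does not contain $\pm1$, and determines the state.
\end{propo}

\begin{proof}
Let $\eta$ be the largest height of a Bethe root, if there is any. The zeros of $Q$ have height at most $\eta+\log2$, so \eqref{bethex} gives $(2N+1)\eta\ll M(1+\eta)$. Hence $\eta\ll M/N$, and the roots are small. By Lemma \ref{equi}(2), after replacing the state by a Galois conjugate we may assume that every zero $x\ne0,-1$ satisfies
\begin{equation}\label{good}
|x|\le N^{1/10},\qquad\operatorname{Re}x=-\tfrac12+o(1).
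\end{equation}

Suppose that such a zero is multiple. Then \eqref{TQ} shows that the two sides of \eqref{bethex} have the same logarithmic derivative there, that is
\[\frac{2N+1}{x(x+1)}=\frac1{x+\delta}-\frac1{x+1-\delta}+\frac{Q'}{Q}(x-1)-\frac{Q'}{Q}(x+1).\]
By \eqref{good} and $\delta\ne1/2$, the right side is $O(M)$, while the left side has modulus $\gg N^{4/5}$. This is a contradiction. It also excludes $x=-1/2$, where the order of $Q$ is even.

Suppose now that $Q=x^mQ_0$ with $Q_0(0)\ne0$ and $1\le m\le M$. Put $e(x)=2(\delta-1-x)/(2x+1)$, so that $e(0)\ne0$ and
\begin{equation}\label{tau}
\tau(x)=a(x)\frac{Q(-x)}{Q(x)}+x^{2N+1}e(x)\frac{Q(1+x)}{Q(x)} .
\end{equation}
Since $\tau(0)=a(0)\neq0$, the integer $m$ is even. Put $\Gamma(x)=a(-x)e(x)Q(1+x)/Q(-x)$. From \eqref{tau} we get
\[\tau(x)\tau(-x)-a(x)a(-x)=x^{2N+1}\bigl(\Gamma(x)-\Gamma(-x)\bigr)+O(x^{4N+2-2m}).\]
By \eqref{inversion} the odd part of $\Gamma$ has no pole at zero. Hence $x^m\Gamma(x)$ has derivative zero at the origin. Its value there is non-zero, because $Q(1)\ne0$ by Lemma \ref{strings}. Therefore
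\[2N-1+b=\frac{a'}{a}(0)=\frac{e'}{e}(0)+\frac{Q'}{Q}(1)+\frac{Q_0'}{Q_0}(0).\]
By \eqref{good} the right side is $O(M)$, which is again a contradiction.
\end{proof}

We rewrite the energy and the Bethe equations in terms of $\cZ$. By \eqref{expand} and \eqref{tau}, the level of the state is
\begin{equation}\label{energy}
E=\frac{Q'(0)}{Q(0)}=2M-\sum_{z\in\cZ}z .
\end{equation}
If $x=1/(z-1)$ and $x'=1/(w-1)$, then
\[\frac{x+\delta}{x+1-\delta}=\frac{z-\beta}{1-\beta z},\qquad\frac{x-x'+1}{x-x'-1}=-\frac zw\cdot\frac{z^{-1}+w-2}{z+w^{-1}-2}.\]
The zeros $x$ and $-1-x$ together contribute $-z$ to the right side of \eqref{bethex}. So for every $z\in\cZ$
\begin{equation}\label{bethez}
z^{2N-2M+1}(z-\beta)\prod_{w}(z+w-2)=-(z^{-1}-\beta)\prod_{w}(z^{-1}+w-2),
\end{equation}
where $w$ runs over $\cZ\setminus\{z,z^{-1}\}$ and no factor vanishes.

\section{Bethe roots which are not roots of unity}\label{secfree}

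We first show that two such roots satisfy no short multiplicative relation. This is where the prime $\ell$ of Definition \ref{adm} is needed.

\begin{lem}\label{elementary}
There is no algebraic number $\gamma$ with $(2-\gamma)^j=\beta^i$ and $\gamma^l=\beta^k$, where $i,j,k,l$ are integers, $j,l\ge1$ and $i\ne0$.
\end{lem}

\begin{proof}
Put $\alpha=2-\gamma$. It has the same absolute value at all places above $\ell$, and this value is not $1$.

If it is less than $1$, then $\gamma$ is a unit above $\ell$. So $k=0$, and $\gamma$ is a root of unity congruent to $2$ at every place above $\ell$. The same is true of its conjugate $\gamma^{-1}$. Thus $4\equiv1\pmod \ell$, contrary to $\ell\ge5$.

If it is greater than $1$, then $|\gamma|=|\alpha|$ above $\ell$. So $k/l=i/j$, and $\zeta=-\gamma/\alpha$ is a root of unity. The number $1-\zeta=2/\alpha$ is non-zero and is not a unit above $\ell$, so the order $n$ of $\zeta$ is a positive power of $\ell$. All the complex conjugates of $2/\alpha$ have the same modulus. But $|1-e^{2\pi \sqrt{-1}/n}|\ne|1-e^{4\pi \sqrt{-1}/n}|$ for $n\ge5$.
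\end{proof}

\begin{thm}\label{pairs}
Let $z$ and $w$ be Bethe roots, of the same state or of two states, which are not roots of unity. If $w\ne z^{\pm1}$, then $(z,w)$ is free.
\end{thm}

\begin{proof}
For a root $u$ of a state with set of roots $\cZ$, put
\[\Phi(u)=\lambda(u^{-1}-\beta)+\sum_{w'\in\cZ\setminus\{u^{\pm1}\}}\bigl(\lambda(u+w'-2)+\lambda(u^{-1}+w'-2)\bigr).\]
Multiply the equation \eqref{bethez} for $u$ by $s$. All its factors other than $u^{2N}$ are then moderate, so taking absolute values gives
\begin{equation}\label{local}
\bigl|\,2N\log|u|-\lambda(u-\beta)\,\bigr|\lesssim\Phi(u).
\end{equation}

Suppose that $(z,w)$ is not free. Replacing $w$ by $w^{-1}$ if necessary, we have $z^k=w^l$ with $k,l\ge1$ short. Applying \eqref{local} to $z$ and to $w$, we find
\[k\lambda(z-\beta)\lesssim k\Phi(z)+l\Phi(w)+l\lambda(w-\beta).\]
By Lemma \ref{heavy}(1) and \eqref{split}, we reach a contradiction once we show that $\lambda(z-\beta)\perp\mu$ for each term $\mu$ on the right.

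These terms have the form $\lambda(u+w'-2)$ with $w'$ small, or $\lambda(u-\beta)$ with $u\ne z$. In both cases $u\in\{z^{\pm1},w^{\pm1}\}$, so that $u^j=z^i$ with short integers $j\ge1$ and $i\ne0$. Write $\beta^i=r'/s'$ in lowest terms. Then $s'u^j-r'$ is a moderate multiple of $sz-r$.

For a term of the first form, put $G=s'(2-X)^j-r'$. Then $G(w')\in\langle sz-r,u+w'-2\rangle$. By Lemma \ref{elementary} and Corollary \ref{point} we have $\lambda(z-\beta)\perp\lambda(G(w'))$, and we conclude by \eqref{ideal}.

For a term of the second form, by Lemma \ref{gcd}(2) it is enough to find a non-zero integer $m$ of short size in $\langle sz-r,su-r\rangle$. If $i\ne j$, take $m=s'r^j-r's^j$. If $i=j$, then $\sum_{0\le\nu<j}z^\nu u^{j-1-\nu}=0$ because $u\ne z$, and we take $m=jr^{j-1}$.
\end{proof}

The next theorem would be false for free fermions.

\begin{thm}\label{disjoint}
Let $\cZ$ and $\cZ'$ be the sets of Bethe roots of two different states. If their symmetric difference contains no root of unity, then they are disjoint.
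\end{thm}

\begin{proof}
The symmetric difference $Y$ is not empty, by Proposition \ref{small}. Suppose that $z\in\cZ\cap\cZ'$; it may be a root of unity. Dividing the two equations \eqref{bethez} for $z$ gives
\[z^{2(M'-M)}\prod_{w\in Y}\Bigl(\frac{z+w-2}{z^{-1}+w-2}\Bigr)^{\pm1}=1 .\]
Choose $w\in Y$ and put $\alpha=z+w-2$. Then
\begin{equation}\label{cancel}
\lambda(\alpha)\lesssim\sum_{w'\in Y\setminus\{w\}}\lambda(z+w'-2)+\sum_{w'\in Y}\lambda(z^{-1}+w'-2).
\end{equation}
The numbers $zw$ and $-w/z$ are free. This is clear if $z$ is a root of unity, and it follows from Theorem \ref{pairs} otherwise. In particular $\lambda(\alpha)$ is not negligible, by Lemma \ref{heavy}(2). By \eqref{split} it remains to show that $\lambda(\alpha)\perp\lambda(\alpha')$ for each term $\lambda(\alpha')$ on the right of \eqref{cancel}. There are four cases, and \eqref{ideal} is used in all but the second.

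\emph{Case $\alpha'=z+w'-2$ with $w'\ne w$.} We have $w'/w-1\in\langle\alpha,\alpha'\rangle$. The number $w'/w$ is free, either by Theorem \ref{pairs} or because it equals $w^{-2}$. Apply Lemma \ref{gcd}(1).

\emph{Case $\alpha'=z^{-1}+w'-2$ with $w'\ne w^{\pm1}$.} The pair $(w,w')$ is free by Theorem \ref{pairs}. Apply Corollary \ref{curve}.

\emph{Case $\alpha'=z^{-1}+w^{-1}-2$.} Here $\langle\alpha,\alpha'\rangle$ contains
\[(2-w)(2-w^{-1})-1=-2(w-1)^2/w.\]
As $\lambda(w-1)$ is negligible, it suffices to show that $\lambda(\alpha)\perp\lambda(2)$. This follows from $-w/z-1\in\langle\alpha,2\rangle$ and Lemma \ref{gcd}(1).

\emph{Case $\alpha'=z^{-1}+w-2$.} Here $\langle\alpha,\alpha'\rangle$ contains $z^2-1$ and $(w-1)(w-3)$. If $z$ is free, then $\lambda(z^2-1)$ is negligible. Otherwise $z$ has short order $n\geq3$, and $n=\sum_{0\le\nu<n}(1-z^{2\nu})$ is a moderate multiple of $z^2-1$. We conclude because $\lambda(w-1)$ is negligible and $\lambda(w-3)\perp\lambda(n)$, by Lemma \ref{gcd}(1) and (2).
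\end{proof}

\section{Bethe roots which are roots of unity}\label{sectorsion}

\begin{thm}\label{notorsion}
No Bethe root is a root of unity.
\end{thm}

\begin{proof}
Suppose first that $\cZ$ contains both a root of unity and a number $w$ which is not one. By Theorem \ref{AZ} the degree of $w$ over $\Q^{\rm ab}$ is not short, so it exceeds $2M$. Hence $\sigma w\notin\cZ$ for some $\sigma\in\Gal(\overline\Q/\Q^{\rm ab})$. Then $\sigma\cZ$ belongs to another state, and it contains the same roots of unity as $\cZ$. This contradicts Theorem \ref{disjoint}.

Suppose now that $\cZ$ consists of roots of unity, and let $z_0\in\cZ$ have the largest order $n$. All the orders are at least $3$. Zsigmondy's theorem \cite{Zsi} states that, for $n\ge3$ and a rational $\beta\ne0,\pm1,\pm2,\pm1/2$, there is a prime $p\nmid rs$ modulo which $\beta$ has order exactly $n$. Then $p>n$, and we can choose a place above $p$ at which $z_0\equiv\beta$. At this place $\delta=1/(1-\beta)$ is integral.

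The order of each element of $\cZ$ is prime to $p$, so no element is congruent to $0$ or $\pm1$. Therefore the zeros of $Q$ are integral at our place, and their residues avoid $0$, $-1/2$ and $-1$. The rest of $\mathbb F_p$ is the disjoint union of $I=\{1,\dots,(p-3)/2\}$ and $-1-I$.

Let $J$ be the set of zeros with residue in $I$, and multiply the equations \eqref{bethex} over $x\in J$. On the right we get the product of the numbers $(x-x'+1)/(x-x'-1)$, for $x\in J$ and $x'$ any zero of $Q$. Those with $x'\in J$ have product $\pm1$, as one sees by exchanging $x$ and $x'$. The others are units, because the residue of $x\pm1$ lies in $I\cup\{0,-1/2\}$. Hence
\[\prod_{x\in J}\frac{x+\delta}{x+1-\delta}\]
is a unit. However, $-\delta$ and $\delta-1$ are the residues of the zeros corresponding to $z_0$ and $z_0^{-1}$, and exactly one of them lies in $I$. So exactly one of $\prod(x+\delta)$ and $\prod(x+1-\delta)$ is a unit. This is a contradiction.
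\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem is false, then for each $i\ge1$ there is a counterexample with $c=1/i$ and $N\ge i$. Use this sequence in Section \ref{notation}. We obtain a short number $k$ of different states, each with a short positive number of magnons, such that $1,E_1,\dots,E_k$ are linearly dependent.

By Theorems \ref{notorsion} and \ref{disjoint}, their sets of Bethe roots $\cZ_1,\dots,\cZ_k$ contain no root of unity and are pairwise disjoint. By Theorem \ref{pairs}, the ratio of any two different elements of $\{1\}\cup\cZ_1\cup\dots\cup\cZ_k$ is free; for the pairs $1,z$ and $z,z^{-1}$ this is immediate. By Lemma \ref{indep} this set is linearly independent over $\Q$. Since each $\cZ_i$ is non-empty, \eqref{energy} shows that $1,E_1,\dots,E_k$ are linearly independent, a contradiction.
\end{proof}

\section{Chains of special length}\label{secspecial}

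We now prove Theorem \ref{special}. As in \cite{ST, Tas}, the starting point is a free chain whose levels lie in a cyclotomic field. We use their independence modulo an inert prime, which persists under $\ell$-adically small interactions of any real size.

Let $p=2N+1$ be prime, let $\zeta=e^{2\pi i/p}$, and put $\epsilon_k=\zeta^k+\zeta^{-k}$ for $1\le k\le N$. For $f\in\Z^N$ write $\epsilon(f)=\sum f_k\epsilon_k$ and $\bar f=\sum f_k$. Consider the integer matrices
\[H^{\rm free}=\frac12\sum_{j=1}^{N-1}(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y)-n_N,\qquad V=\sum_{j=1}^{N-1}n_jn_{j+1}-\sum_{j=1}^Nn_j .\]
On $\cH_1$ the matrix $H^{\rm free}$ has the orthonormal eigenvectors $\phi_k(j)=2p^{-1/2}\sin(2\pi jk/p)$, with eigenvalues $\epsilon_k$. On $\cH$ its eigenvectors are their exterior products $\phi_A$, for $A\in\{0,1\}^N$, with eigenvalues $\epsilon(A)$.

\begin{lem}\label{firstorder}
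The number $v(A)=\langle\phi_A,V\phi_A\rangle$ is given by
\[v(A)=\frac1p\sum_{k<l}(4-\epsilon_k\epsilon_l)A_kA_l-\bar A .\]
\end{lem}

\begin{proof}
The pair $k<l$ contributes $\sum_{j=1}^{N-1}(\phi_k(j)\phi_l(j+1)-\phi_l(j)\phi_k(j+1))^2$. The summand is defined for $j$ modulo $p$, is invariant under $j\mapsto-1-j$, and vanishes for $j=0,N$. So the sum is half the sum over all residues. Over all residues, each of the two squares has sum $4/p$, and the product $\phi_k(j)\phi_k(j+1)\phi_l(j)\phi_l(j+1)$ has sum $\epsilon_k\epsilon_l/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
Let the prime $\ell$ be a primitive root modulo $p$. Then $\cO=\Z_\ell[\zeta]$ is a complete discrete valuation ring with uniformizer $\ell$, and $\zeta,\dots,\zeta^{p-1}$ is a basis of it over $\Z_\ell$. Therefore
\begin{equation}\label{normal}
\epsilon(f)\equiv0\pmod{\ell^e}\quad\Longleftrightarrow\quad f\equiv0\pmod{\ell^e}.
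\end{equation}
In particular the $2^N$ eigenvalues of $H^{\rm free}$ are distinct modulo $\ell$.

For part (2) take $\ell=2$. Since
\[1-P_j=n_j+n_{j+1}-2n_jn_{j+1}-\tfrac12(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y),\]
we have $H_b\equiv H^{\rm free}\pmod2$. So the characteristic polynomial of $H_b$ is separable.

The chain in part (1) is $2H$ plus a scalar, where
\[H=H^{\rm free}+2\Delta(V+\ell W).\]
Linear relations between the eigenvalues of this rational matrix can be tested in any splitting field, so we work $\ell$-adically. The spectral projections $\Pi_A$ of $H^{\rm free}$ have entries in $\Q(\zeta)\cap\cO$, and $\tr(\Pi_AV)=v(A)$. In a basis over $\cO$ which diagonalizes $H^{\rm free}$, the off-diagonal entries of $H$ are divisible by $2\Delta$. They affect its characteristic polynomial only by multiples of $4\Delta^2$. By Hensel's lemma the eigenvalues of $H$ lie in $\cO$ and satisfy
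\begin{equation}\label{hensel}
E_A\equiv\epsilon(A)+2\Delta\,v(A)\pmod{2\ell\Delta}.
\end{equation}

Suppose that $E_A+E_B=E_C+E_D$. In $\cO$ the number $2\Delta$ is divisible by $\ell$, and by $4$ if $\ell=2$. The entries of $A+B-C-D$ have modulus at most $2$, so \eqref{hensel} and \eqref{normal} give $A+B=C+D$. Then $f=A-C$ and $g=A-D$ have entries in $\{0,\pm1\}$ and disjoint supports. By Lemma \ref{firstorder},
\[p\,\bigl(v(A)+v(B)-v(C)-v(D)\bigr)=4\bar f\bar g-\epsilon(f)\epsilon(g),\]
and by \eqref{hensel} this number is divisible by $\ell$. For $k\ne l$ the trace of $\epsilon_k\epsilon_l$ from $\Q(\zeta)$ to $\Q$ is $-4$, so the trace of the right side is $4p\bar f\bar g$. Hence $\ell$ divides $4\bar f\bar g$, and therefore it divides $\epsilon(f)\epsilon(g)$. By \eqref{normal}, $f=0$ or $g=0$. Thus $(C,D)$ is a permutation of $(A,B)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} F.~Amoroso and U.~Zannier, \emph{A relative Dobrowolski lower bound over abelian extensions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{29} (2000), 711--727.

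\bibitem{BS} S.~Belliard and N.~A. Slavnov, \emph{Why scalar products in the algebraic Bethe ansatz have determinant representation}, J. High Energy Phys. (2019), no.~10, 103.

\bibitem{BMZ} E.~Bombieri, D.~Masser and U.~Zannier, \emph{Intersecting a curve with algebraic subgroups of multiplicative groups}, Internat. Math. Res. Notices (1999), no.~20, 1119--1140.

\bibitem{CYSW} J.~Cao, W.-L. Yang, K.~Shi and Y.~Wang, \emph{Off-diagonal Bethe ansatz solution of the XXX spin chain with arbitrary boundary conditions}, Nuclear Phys. B \textbf{875} (2013), 152--165.

\bibitem{CVV} S.~Checcoli, F.~Veneziano and E.~Viada, \emph{On torsion anomalous intersections}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{25} (2014), 1--36.

\bibitem{DNS} C.~D'Andrea, M.~Narv\'aez-Clauss and M.~Sombra, \emph{Quantitative equidistribution of Galois orbits of small points in the $N$-dimensional torus}, Algebra Number Theory \textbf{11} (2017), 1627--1655.

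\bibitem{FRL} C.~Favre and J.~Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. \textbf{335} (2006), 311--361; corrigendum, \textbf{339} (2007), 799--801.

\bibitem{HB} D.~R. Heath-Brown, \emph{Artin's conjecture for primitive roots}, Quart. J. Math. Oxford (2) \textbf{37} (1986), 27--38.

\bibitem{Hua} Y.~Huang, \emph{Extensive entropy from unitary evolution}, arXiv:2104.02053.

\bibitem{KLW} J.~P. Keating, N.~Linden and H.~J. Wells, \emph{Spectra and eigenstates of spin chain Hamiltonians}, Comm. Math. Phys. \textbf{338} (2015), 81--102.

\bibitem{LPC} W.~Lee, S.~Pilatowsky-Cameo and S.~Choi, \emph{Sustained growth of quantum circuit complexity in many-body Hamiltonian dynamics}, arXiv:2609.26885.

\bibitem{LPSW} N.~Linden, S.~Popescu, A.~J. Short and A.~Winter, \emph{Quantum mechanical evolution towards thermal equilibrium}, Phys. Rev. E \textbf{79} (2009), 061103.

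\bibitem{Mig} M.~Mignotte, \emph{Approximation des nombres alg\'ebriques par des nombres alg\'ebriques de grand degr\'e}, Ann. Fac. Sci. Toulouse Math. (5) \textbf{1} (1979), 165--170.

\bibitem{MTV} E.~Mukhin, V.~Tarasov and A.~Varchenko, \emph{Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum}, Comm. Math. Phys. \textbf{288} (2009), 1--42.

\bibitem{vN} J.~von Neumann, \emph{Beweis des Ergodensatzes und des $H$-Theorems in der neuen Mechanik}, Z. Phys. \textbf{57} (1929), 30--70.

\bibitem{OAI} OpenAI, \emph{Primitive roots for every admissible integer base}, preprint (2026), github.com/openai/math.

\bibitem{Rei} P.~Reimann, \emph{Foundation of statistical mechanics under experimentally realistic conditions}, Phys. Rev. Lett. \textbf{101} (2008), 190403.

\bibitem{Shi} N.~Shiraishi, \emph{Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field}, EPL \textbf{128} (2019), 17002.

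\bibitem{ST} N.~Shiraishi and H.~Tasaki, \emph{Nature abhors a vacuum: a simple rigorous example of thermalization in an isolated macroscopic quantum system}, J. Stat. Phys. \textbf{191} (2024), 82.

\bibitem{Sho} A.~J. Short, \emph{Equilibration of quantum systems and subsystems}, New J. Phys. \textbf{13} (2011), 053009.

\bibitem{Skl} E.~K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988), 2375--2389.

\bibitem{Tas} H.~Tasaki, \emph{Heat flows from hot to cold: a simple rigorous example of thermalization in an isolated macroscopic quantum system}, arXiv:2404.04533.

\bibitem{WYCS} Y.~Wang, W.-L. Yang, J.~Cao and K.~Shi, \emph{Off-diagonal Bethe ansatz for exactly solvable models}, Springer, 2015.

\bibitem{Zsi} K.~Zsigmondy, \emph{Zur Theorie der Potenzreste}, Monatsh. Math. Phys. \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
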